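# A short proof that Kontsevich's integrals are integer combinations of multiple zeta values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banks, Panzer and Pym proved that convergent integrals of logarithmic forms over moduli spaces of marked disks are integer combinations of normalized multiple zeta values, with an explicit bound on the weight. We give a short, self-contained proof with the same integer coefficients and the same bound. We integrate out all boundary points first, and then integrate out each interior point by Stokes' theorem on a slit disk.

## 1. Introduction

For $2n+m\ge2$, let $\mathfrak C_{n,m}$ be the moduli space of holomorphic disks with $n$ labelled interior points and $m+1$ labelled boundary points in cyclic order. It has dimension $2n+m-2$. The double of such a disk is a Riemann sphere, marked by these points and by the mirror images of the interior points. Let $\mathcal A(\mathfrak C_{n,m})$ be the ring generated over $\mathbb Z$ by the forms $\frac1{2\pi i}\,d\log f$, where $f$ is a cross ratio of marked points of the double.

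For $k\geq2$, let $\mathcal Z^k$ be the $\mathbb Z$-span of the multiple zeta values (MZVs) of weight $k$:
$$\zeta(k_1,\dots,k_r)=\sum_{0<j_1<\dots<j_r}j_1^{-k_1}\cdots j_r^{-k_r},\qquad k_1+\dots+k_r=k,\quad k_i\ge1,\quad k_r\ge2 .$$
Put $\mathcal Z^0=\mathbb Z$, and $\mathcal Z^k=0$ for $k=1$ or $k<0$. The normalized MZVs of weight $k$ form the group
$$Z_k=\frac{\mathcal Z^k+i\pi\mathcal Z^{k-1}}{(2\pi i)^k},$$
written $\widetilde{\mathcal Z}^k$ in [BPP]. The shuffle product and $(i\pi)^2=-6\zeta(2)$ give $Z_jZ_k\subset Z_{j+k}$. Since $Z_1=\frac12\mathbb Z$ contains $1$, we also have $Z_k\subset Z_{k+1}$.

**Theorem** ([BPP, Theorem 1.2]). *Let $\omega\in\mathcal A(\mathfrak C_{n,m})$ have top degree and be absolutely integrable. Then*
$$\int_{\mathfrak C_{n,m}}\omega\in\begin{cases}Z_{n-1}&\text{if }m=0,\\ Z_{n+m-2}&\text{if }m>0.\end{cases}$$

Up to normalization, the coefficients in Kontsevich's quantization formula [K] are integrals of this kind.

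### Previous work

Brown [Br] proved the case $n=0$ with rational coefficients, and Tosi [T] has extended his method to other hyperplane arrangements. Ritland [R] simplified the integration for a special family of Kontsevich graphs, and Baba [Ba] refined his results. Dupont, Panzer and Pym [DPP] announced a Hodge-theoretic explanation of the weight bound.

The only proof of the full theorem that I know is the original one. It integrates out one point at a time in a class of polylogarithms, following Brown. We keep this plan, and also the observation from [BPP] that closed loops lower the weight because $1/(k+1)!\in Z_k$.

### What is new

The statement is not new. The new contribution is a proof that removes or replaces the four technical parts of [BPP].

1. **No corners.** In [BPP, §4.4] an interior point is integrated out in the presence of boundary points. This requires two-scale expansions at those points, an analysis of half-circle contributions, and a final cancellation of the top weight. We put an interior point at the centre of the disk and first remove every boundary point, including the one usually fixed at infinity. The boundary is then a smooth circle.

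2. **No single-valued primitives.** In [BPP, §3] these come from a vanishing theorem for the cohomology of polylogarithm sheaves, proved by homological perturbation. We use a multivalued primitive and cut the disk, as in Riemann's proof of the bilinear relations. Every term in Stokes' formula then contains a jump or a closed loop, so each term separately has the required weight.

3. **No structure theory of polylogarithms.** The proof in [BPP] uses Brown's linear independence, fibration and boundary theorems, with an integral refinement sketched in its Appendix B. We use a recursive definition in which closure under limits is automatic. Only collisions of two points occur, and no compactification is needed.

4. **No congruences.** The proof of $1/(k+1)!\in Z_k$ in [BPP, Appendix A] uses the evaluation of $\zeta(1,3,\dots,1,3)$ and Lucas's theorem. We deduce it directly from Euler's sine product.

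We use no result of [BPP] or [Br]. The additional statements of [BPP] on sheaf cohomology and on arbitrary forgetful maps are not needed for the theorem, and we do not reprove them.

## 2. Two facts about multiple zeta values

**Lemma 1.** *For $k\ge0$, both $\frac1{2^kk!}$ and $\frac1{(k+1)!}$ lie in $Z_k$.*

*Proof.* The series $\sum a_kx^k$ with $a_k\in Z_k$ form a ring. It contains $x/2$ and is stable under $x\frac{d}{dx}$. By Euler's product it contains
$$\sigma=\frac{\sinh(x/2)}{x/2}=\prod_{j\ge1}\Big(1-\frac{x^2}{(2\pi i)^2j^2}\Big)=\sum_{r\ge0}(-1)^r\frac{\zeta(\{2\}^r)}{(2\pi i)^{2r}}\,x^{2r},$$
where $\{2\}^r$ means $2$ repeated $r$ times. Hence it contains $e^{x/2}=\sigma+x\sigma'+\frac x2\sigma$ and $(e^x-1)/x=e^{x/2}\sigma$. ∎

The second fact is classical [LM, IKZ]. We include a proof to show that no denominators occur.

Suppose a function $f$ on $(0,1)$ equals a polynomial in $\log x$ up to $O(x|\log x|^N)$ as $x\to0$. Its *regularized value* $f(0)$ is the constant term of that polynomial. Define $f(1)$ in the same way, using $\log(1-x)$. Both operations respect sums and products.

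Put $\tau_a=\frac{dx}{2\pi i(x-a)}$ for $a=0,1$. For words $v$ in the letters $0,1$, define
$$L_\varnothing=1,\qquad dL_{va}=L_v\,\tau_a,\qquad L_{va}(0)=0 .$$
By induction these functions have regularized values at both ends.

**Lemma 2.** *If $v$ has length $k$, then $L_v(1)\in Z_k$.*

*Proof.* If $v$ begins with $1$ and ends with $0$, then $(2\pi i)^kL_v(1)$ is, up to sign, the usual iterated integral for an MZV of weight $k$. Powers of a single letter satisfy $L_{a^r}=L_a^r/r!$, and $L_0(1)=L_1(1)=0$.

For the other words we use two identities, in which $\sqcup\!\sqcup$ is the shuffle product and $L$ is extended linearly:
$$L_{0^r1v}=\sum_{j=0}^r\frac{(-1)^jL_0^{r-j}}{(r-j)!}L_{1(0^j\sqcup\!\sqcup v)},\qquad L_{1v01^r}=\sum_{j=0}^r\frac{(-1)^jL_1^{r-j}}{(r-j)!}L_{(1v\sqcup\!\sqcup 1^j)0}.$$
To prove them, let $s$ be the integration variable of the letter next to the block $0^r$ or $1^r$. That block contributes the factor $(L_0(x)-\int_s^x\tau_0)^r/r!$ or $(L_1(x)-\int_0^s\tau_1)^r/r!$, respectively. Expand binomially, write $(\int\tau_a)^j/j!$ as an integral over a simplex, and split the domain according to the order of the variables.

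At $x=1$ only the terms $j=r$ survive, and their coefficients are integers. The first identity reduces the claim to words beginning with $1$. The second reduces it to such words ending with $0$. ∎

## 3. Polylogarithms

### 3.1. Regularized limits

For a nonempty finite set $S$, let $X_S\subset\mathbb C^S$ be the space of configurations $(p_a)_{a\in S}$ of distinct points. Put
$$\omega_{ab}=\omega_{ba}=\tfrac1{2\pi i}\,d\log(p_a-p_b),\qquad \omega_{aa}=\omega_{a\infty}=\omega_{\infty a}=0 .$$
Partial fractions give Arnold's relation
$$\omega_{za}\wedge\omega_{zb}=\omega_{ab}\wedge(\omega_{zb}-\omega_{za})\qquad(z,a,b\in S\text{ distinct}).\tag{1}$$

A *function* on $X_S$ means a holomorphic germ at some point. Its *branches* are its analytic continuations, and $\gamma F$ denotes the continuation of $F$ along $\gamma$. The *iterated integrals* are the smallest class of functions that contains $0$ and contains $F$ whenever
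$$dF=\sum_{\{c,e\}\subset S}F_{ce}\,\omega_{ce}\tag{2}$$
with all $F_{ce}$ in the class. They continue along every path in $X_S$.

Let $|S|\ge2$. A *collision* $a\to b$ consists of $a\in S$ and $b\in S\cup\{\infty\}$ with $b\ne a$. Its *parameter* is $t=p_a-p_b$, or $t=1/p_a$ if $b=\infty$. Put $\ell=\frac1{2\pi i}\log t$.

We use coordinates $(t,y)$, with $y\in X_{S\setminus a}$, on a small polydisk $\Delta$ centred at a point $(0,y_0)$. On $\Delta$, each $\omega_{ce}$ is a holomorphic form plus $\nu_{ce}\,d\ell$ for some integer $\nu_{ce}$. Two collisions are *disjoint* if their four labels are distinct. For disjoint collisions there are similar coordinates $(t,u,y)$, with logarithms $\ell,\ell'$.

**Lemma 3.** *Near a collision, every branch of an iterated integral lies in $\mathcal O(\Delta)[\ell]$. Near two disjoint collisions, it lies in $\mathcal O(\Delta)[\ell,\ell']$.*

*Proof.* Integration by parts shows that each of the commuting operators $t\partial_t$, $u\partial_u$, $\partial_{y_j}$ maps the ring onto itself. Its kernel is the corresponding ring in the other variables. So if all these derivatives of a function lie in the ring, then so does the function: subtract a primitive in one variable, and use induction on the number of variables. The lemma follows from (2) by induction. ∎

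Once a branch of $\ell$ is chosen, the expansion is unique, because $\ell$ has infinitely many branches. For $F\in\mathcal O(\Delta)[\ell]$, let $[F]$ be the polynomial in $\ell$ obtained by setting $t=0$ in the coefficients. Let $RF$ be its constant term, which is a function on $X_{S\setminus a}$.

An *$R$-limit* of an iterated integral $F$ is any function $RF$ obtained in this way, for any collision, any $y_0$, and any branches of $F$ and $\ell$. The expansions have the following properties.

**(L1)** If $\arg t$ stays bounded, then $F=[F]+O(|t|\,|\log|t||^N)$. Hence, for fixed $y$, the function $F$ has a finite limit along such a curve exactly when $[F]$ is constant in $\ell$, and the limit is then $RF$. In particular, $F=RF$ if $F$ does not depend on $t$.

**(L2)** For disjoint collisions, the two $R$-limits commute on $\mathcal O(\Delta)[\ell,\ell']$.

**(L3)** Continuing $F$ along a path of $y$, with $t$ small and fixed, continues $RF$ along that path.

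**(L4)** The ring homomorphism $F\mapsto[F]$ commutes with $\partial_{y_j}$ and turns $2\pi i\,t\partial_t$ into $\partial_\ell$. Therefore (2) gives
$$d(RF)=\sum RF_{ce}\,\omega'_{ce},\qquad \partial_\ell[F]=\sum\nu_{ce}[F_{ce}],$$
where $\omega'_{ce}$ is $\omega_{ce}$ with the label $a$ replaced by $b$.

**(L5)** If $S=\{a,b\}$, an iterated integral is a polynomial in $\log(p_a-p_b)$. So its value at a point with $p_a-p_b=1$ is one of its $R$-limits.

### 3.2. Weights

**Definition.** Put $V_k(S)=0$ for $k<0$. If $|S|=1$, let $V_k(S)$ consist of the constants in $Z_k$. In all other cases, $F\in V_k(S)$ means that both of the following hold:

- $(D_k)$: equation (2) holds with all $F_{ce}\in V_{k-1}(S)$;
- for every collision $a\to b$, every $R$-limit of $F$ lies in $V_k(S\setminus a)$.

This is a recursion on $k$ and $|S|$. By induction, $V_k(S)$ is stable under analytic continuation, and its germs at a given point form a group. Its constants are exactly $Z_k$. Also $Z_jV_k\subset V_{j+k}$, and hence $V_{k}\subset V_{k+1}$.

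If $F$ satisfies $(D_k)$, then so does $RF$, by the first formula in (L4). The second formula and induction on $k$ give
$$[F]=RF+\sum_{j\ge1}F_j\,\frac{\ell^j}{j!},\qquad F_j\in V_{k-j}(S\setminus a).\tag{3}$$

The next proposition shows that monodromy lowers the weight, and that only one $R$-limit needs to be checked. Its comparison of collisions is in the spirit of Drinfeld's comparison of asymptotic solutions of the Knizhnik–Zamolodchikov equation [D].

**Proposition 4.** *Let $k\ge0$, and let $F$ satisfy $(D_k)$.*

*(a) $\gamma F-F\in V_{k-1}(S)$ for every loop $\gamma$ in $X_S$.*

*(b) $F-\kappa\in V_k(S)$ for some constant $\kappa\in\mathbb C$.*

*(c) If one $R$-limit of $F$ lies in $V_k$, then $F\in V_k(S)$.*

*Proof.* Part (b) implies (c), because the constant $\kappa=RF-R(F-\kappa)$ then lies in $Z_k$. If $k=0$ or $|S|=1$, then $F$ is constant and the claims are clear. We use induction on $k$, and for fixed $k$ on $|S|$.

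(a) The space $X_S$ is a complement of hyperplanes, so its fundamental group is generated by conjugates of small loops around them. All branches of $F$ satisfy $(D_k)$, and $V_{k-1}$ is stable under continuation. It therefore suffices to treat a small loop $\gamma$ around $t=0$, which sends $\ell$ to $\ell+1$.

By (a) for the functions $F_{ce}$, the difference $\gamma F-F$ satisfies $(D_{k-1})$. By (3) and Lemma 1,
$$R(\gamma F-F)=\sum_{j\ge1}\frac{F_j}{j!}\in\sum_{j\ge1}Z_{j-1}V_{k-j}\subset V_{k-1}.$$
Now apply (c) in weight $k-1$.

(b) By induction on $|S|$, each $R$-limit of $F$ lies in $\kappa+V_k$ for a unique class $\kappa\in\mathbb C/Z_k$. By (L3), moving $y_0$ does not change this class. By (a), neither does changing the branch of $F$. Changing the branch of $\ell$ amounts to changing the branch of $F$. So the class depends only on the collision, and we call it $\kappa(a,b)$.

It suffices to show that all these classes agree. For distinct $a,b,e\in S$, take the $R$-limits $a\to b$ and $e\to\infty$ in both orders. By (L2),
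$$\kappa(a,b)=\kappa(e,\infty).\tag{4}$$

*Case $|S|\ge4$.* Any two labels $e,e'$ avoid a common pair $a,b$. So (4) shows that all classes agree.

*Case $|S|=3$.* Name the labels $0,z,1$, in any order. For an iterated integral $G$, let $g(x)$ be the restriction of a branch to $(p_0,p_z,p_1)=(0,x,1)$, with $0<x<1$. By (L1) and (L5), the regularized value $g(0)$ is obtained by taking $R$-limits $z\to0$ and then $1\to0$. Likewise, $g(1)$ is obtained by $1\to z$ and then $z\to0$.

It follows that $g(0)\in Z_j$ whenever $G\in V_j$. It also follows that, for the restriction $f$ of $F$, the numbers $f(0)$ and $f(1)$ represent $\kappa(z,0)$ and $\kappa(1,z)$. Integrating $(D_k)$ repeatedly gives
$$f=f(0)+\sum_{v\neq\varnothing}c_vL_v,\qquad c_v\in Z_{k-|v|}.$$
By Lemma 2, $f(1)-f(0)\in Z_k$. By (4), this says that $\kappa(1,\infty)=\kappa(0,\infty)$. The naming was arbitrary, so all classes agree.

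*Case $|S|=2$.* Write $S=\{a,b\}$ and $\lambda=\frac1{2\pi i}\log(p_a-p_b)$. By (3), $F=\sum c_j\lambda^j/j!$ with $c_j\in Z_{k-j}$ for $j\ge1$. In every collision, $[\lambda]=\pm\ell+h$ for some $h\in\frac12\mathbb Z$. So every $R$-limit has the form $\sum c_jh^j/j!$, which lies in $c_0+Z_k$ by Lemma 1. ∎

**Proposition 5.** *Let $|S|\geq2$, $z\in S$, and $\eta=\sum_{s\ne z}F_s\,\omega_{zs}$ with $F_s\in V_k(S)$. Then there is $G\in V_{k+1}(S)$ such that $dG-\eta$ has no $dp_z$ term.*

*Proof.* Fix an $R$-limit $z\to\infty$ by choosing a path for $p_z$, with the other points $y$ fixed, and a branch of $\ell$. We prove the claim together with $RG=0$, by induction on $k$. For $k=-1$, take $G=0$.

By $(D_k)$ and (1),
$$d\eta=\sum_{\{a,b\}\subset S\setminus z}\omega_{ab}\wedge\eta_{ab},$$
where each $\eta_{ab}$ has the same shape as $\eta$, with coefficients in $V_{k-1}$. Let $G_{ab}\in V_k$ be the function that the induction provides for $\eta_{ab}$. Put $\psi=\eta+\sum G_{ab}\,\omega_{ab}$. Then
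$$d\psi=\sum\omega_{ab}\wedge(\eta_{ab}-dG_{ab})$$
has no $dp_z$ term. Since it is closed, its coefficients do not depend on $p_z$.

Let $\psi_j$ be the coefficient of $dy_j$ in $\psi$. Then $R\psi_j=0$, because $RG_{ab}=0$ and $R\frac1{p_z-p_s}=0$. So each coefficient of $d\psi$ satisfies
$$\partial_i\psi_j-\partial_j\psi_i=R(\partial_i\psi_j-\partial_j\psi_i)=\partial_iR\psi_j-\partial_jR\psi_i=0 .$$
Thus $\psi=dG$ for a function $G$ satisfying $(D_{k+1})$. Since $\partial_jRG=R\psi_j=0$, we can subtract a constant to get $RG=0$. Proposition 4(c) now gives $G\in V_{k+1}(S)$. ∎

We have obtained three rules for weights.

> **Primitives** in one variable take $V_k$ to $V_{k+1}$.
>
> **Monodromy** $F\mapsto\gamma F-F$ takes $V_k$ to $V_{k-1}$.
>
> **$R$-limits** take $V_k$ to $V_k$.

## 4. Proof of the theorem

### 4.1. The order of integration

Let $Y_{j,r}$ be the manifold of $j$ distinct points $z_1,\dots,z_j$ with $0<|z_i|<1$, together with $r$ distinct points $x_1,\dots,x_r$ in anticlockwise order on the unit circle. Embed it in a space $X_S$ using the points
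$$0,\qquad z_1,\dots,z_j,\qquad w_1=1/\bar z_1,\ \dots,\ w_j=1/\bar z_j,\qquad x_1,\dots,x_r .$$
For the case $n=0$ we use instead $\Sigma_r=\{0<x_1<\dots<x_r<1\}$, embedded using the points $0,1,x_1,\dots,x_r$. From now on a point and its label have the same name.

A real-analytic form of top degree on one of these manifolds has *level $k$* if it is locally a finite sum of terms $F\,\omega_{a_1b_1}\wedge\dots\wedge\omega_{a_db_d}$ with $F\in V_k(S)$. The form must be globally defined, but the individual coefficients $F$ may be multivalued.

**Proposition 6.** *Let $Y\to Y'$ be one of the following maps, each of which forgets the last point. Let $\eta$ be an absolutely integrable form of level $k$ on $Y$. Then there is an absolutely integrable form of level $k'$ on $Y'$ with the same integral.*

| Case | Map | Fibre | $k'$ |
|---|---|---|---|
| A | $\Sigma_r\to\Sigma_{r-1}$, or $Y_{j,r}\to Y_{j,r-1}$ with $r\ge3$ | an arc | $k+1$ |
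| B | $Y_{j,r}\to Y_{j,r-1}$ with $r=1,2$ | the circle, minus at most one point | $k$ |
| C | $Y_{j,0}\to Y_{j-1,0}$ | a punctured disk | $k+1$ |

*Proof of the theorem from Proposition 6.* Let $n\ge1$. Identify each marked disk with the unit disk so that its last interior point is $0$. The mirror image of that point is then $\infty$. The identification is unique up to rotation, so
$$Y_{n-1,m+1}\cong\mathfrak C_{n,m}\times S^1,$$
with $x_1$ as the coordinate on $S^1$.

Every cross ratio is a quotient of products of differences of finite marked points. Hence $\eta=\omega\wedge\omega_{x_10}$ has level $0$. Since $\omega_{x_10}=d\arg x_1/2\pi$, the form $\eta$ is absolutely integrable and $\int\eta=\pm\int\omega$.

Forget all $m+1$ boundary points, and then the $n-1$ points $z_i$. Case A occurs $\max(m-1,0)$ times, and case C occurs $n-1$ times. We end with a form of level $k=n-1+\max(m-1,0)$ on the point $Y_{0,0}$. This is an element of $V_k(\{0\})=Z_k$, as claimed.

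If $n=0$, then $\mathfrak C_{0,m}=\Sigma_{m-2}$ and $\omega$ has level $0$. After $m-2$ steps of type A we obtain the value at $(0,1)$ of an element of $V_{m-2}(\{0,1\})$. By (L5), it lies in $Z_{m-2}$. ∎

It remains to prove Proposition 6.

### 4.2. Reduction to a fibre

Let $S'\subset S$ be the labels of $Y'$. Fix $y_0\in Y'$, a local volume form $dy$ near $y_0$, and a local expression for $\eta$ at some point above $y_0$.

In cases A and B, let $x$ be the forgotten point. By (1), we may assume that each wedge product has at most one factor involving $x$. In case C, let $z$ be the forgotten point and $w$ its mirror image. We first arrange that at most one factor involves $w$, and then that at most one of the remaining factors involves $z$.

A product with more than $\dim Y'$ factors pulled back from $Y'$ vanishes. So each surviving term contains a product $\beta=\mu_\beta(y)\,dy$ of exactly $\dim Y'$ forms $\omega_{ab}$ with $a,b\in S'$. For $T\supset S'$, put
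$$W_l(T)=\sum_\beta\mu_\beta\,V_l(T).$$
Then $\eta=\varphi\wedge dy$, where
$$\varphi=\sum_{s\in S'}F_s\,\omega_{xs}\quad\text{(A, B)},\qquad \varphi=\sum_{s\in S'}\ \sum_{s'\in S'\cup\{z\}}F_{ss'}\,\omega_{ws'}\wedge\omega_{zs}\quad\text{(C)},$$
with coefficients in $W_k(S)$. We regard $\varphi$ as a form on the fibres. By the identity theorem, every continuation of this expression along a fibre still represents $\eta$. So $\varphi$ is single-valued there.

All operations below keep $y$ fixed, so they treat the $\mu_\beta(y)$ as scalars. The three rules therefore apply to $W$ term by term. Property (L1) applies to whole sums, so we never need the individual terms to converge.

It suffices to find $E\in W_{k'}(S')$ such that
$$\int_{\text{fibre over }y}\varphi=E(y)\tag{5}$$
for every $y$ near $y_0$ at which the left side converges absolutely. Indeed, by Fubini's theorem this covers almost every $y$. The local analytic forms $E\,dy$ then agree on overlaps. They glue to a form of level $k'$, which is absolutely integrable and has the same integral as $\eta$.

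In each case below, the construction of $E$ works for all $y$ near $y_0$ at once. Convergence is used only to verify (5).

### 4.3. Boundary points

Let $H\in W_{k+1}(S)$ be a primitive of $\varphi$ in $x$, continued along the fibre.

**Case A.** The integral is the difference of the limits of $H$ at the two ends of the arc. By (L1) these are $R$-limits, so they lie in $W_{k+1}(S')$.

**Case B.** If $r=1$, let $\gamma$ be the unit circle. The integral is $\gamma H-H$. This does not depend on $x$, so it equals its own $R$-limit.

If $r=2$, the fibre starts and ends at $x_1$. Let $\gamma$ follow the fibre and close up by a small detour around $x_1$. By (L1), the limits of $H$ at the start and the end of the fibre are $RH$ and $R(\gamma H)$, for the collision $x\to x_1$.

In both cases the integral is $R(\gamma H-H)$, which lies in $W_k(S')$.

### 4.4. Interior points

In case C the fibre is the open unit disk minus $P=\{0,z_1,\dots,z_{j-1}\}$, embedded in the $(z,w)$-plane by $w=1/\bar z$. No point of $S'$ lies on the unit circle. Taking primitives in $w$ gives a multivalued form
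$$\alpha=\sum_{s\in S'}G_s\,\omega_{zs}=g(z,w)\,dz,\qquad G_s\in W_{k+1}(S),\qquad \varphi=d\alpha=\partial_wg\;dw\wedge dz .$$
We consider only branches of $\alpha$ obtained by continuation along the fibre.

Put $T=S'\cup\{z\}$. A *$z$-form of level $l$* is a form $\sum_{s\in S'}A_s\,\omega_{zs}$ with $A_s\in W_l(T)$. It is holomorphic in $z$ and has a primitive in $W_{l+1}(T)$. By the monodromy rule, its integral around a loop is an element of $W_l(T)$, evaluated at the base point of the loop.

We show that on each piece of the boundary of a slit disk, the integrand can be replaced by a $z$-form.

**Step 1: two branches of $\alpha$ differ by a $z$-form of level $k$.**

A holomorphic germ in $(z,w)$ is determined by its restriction to $w=1/\bar z$. Since $\varphi$ is single-valued on the fibre, the two branches of $g$ have the same derivative in $w$. Their difference is therefore independent of $w$, and equals its $R$-limit as $w\to\infty$. The differences of the $G_s$ lie in $W_k(S)$ by the monodromy rule, so their $R$-limits lie in $W_k(T)$. This proves Step 1.

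The next two steps use the absolute integrability of $\varphi$ through the following remark.

$(*)$ *Let $Q_\theta$ be polynomials. If $\big(Q_\theta(\log\rho)+O(\rho|\log\rho|^N)\big)\frac{d\rho}{\rho}\,d\theta$ is absolutely integrable near $\rho=0$, then $Q_\theta=0$ for almost every $\theta$.*

This follows from Fubini's theorem, since no nonzero polynomial in $\log\rho$ is integrable against $d\rho/\rho$ near $0$.

**Step 2: each branch of $\alpha$ extends continuously to the unit circle, where it equals a $z$-form of level $k+1$.**

Near a point of the circle, use the collision $w\to z$. On the fibre, put $z=(1-\rho)e^{i\theta}$. Then $t=w-z=2\rho e^{i\theta}(1+O(\rho))$, and $dw\wedge dz$ is a smooth, nowhere vanishing area form. Moreover,
$$2\pi i\,t\,\partial_wg=\partial_\ell[g]+O(\rho|\log\rho|^N).$$
By $(*)$, the polynomial $\partial_\ell[g]$ is zero at almost every $z=e^{i\theta}$. Its coefficients are holomorphic in $z$, so it is identically zero.

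Hence $g-Rg\to0$ locally uniformly as $\rho\to0$. The form $R\alpha=\sum RG_s\,\omega_{zs}$ is a $z$-form of level $k+1$. These local boundary values agree on overlapping arcs, so they continue one another analytically along the circle.

**Step 3: the integral of a branch of $\alpha$ once around the circle $|z-q|=\varepsilon$, with $q\in P$, equals that of a fixed $z$-form of level $k+1$, up to $o(1)$ as $\varepsilon\to0$.**

Let $q^*=1/\bar q\in S'\cup\{\infty\}$. Use the disjoint collisions $z\to q$ and $w\to q^*$, with parameters $t,u$ and logarithms $\ell,\ell'$. Then
$$\alpha=h\,d\ell,\qquad h=\sum_sG_s\,\frac{t}{z-s}\in\mathcal O(\Delta)[\ell,\ell'],\qquad \varphi=2\pi i\,u\,\partial_uh\;d\ell'\wedge d\ell .$$
Let $Q(\ell,\ell')$ be the polynomial obtained by setting $t=u=0$ in the coefficients of $h$. The corresponding polynomial for $2\pi i\,u\,\partial_uh$ is $\partial_{\ell'}Q$.

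On the fibre, $u$ is a holomorphic function of $\bar t$ with a simple zero at $0$. With $t=\rho e^{i\theta}$, we get
$$\ell=\frac{\log\rho+i\theta}{2\pi i},\qquad \ell'=\frac{\log\rho-i\theta}{2\pi i}+\text{const}+O(\rho),\qquad |d\ell'\wedge d\ell|\asymp\frac{d\rho}{\rho}\,d\theta .$$
Up to $O(\rho)$, the pair $(\ell,\ell')$ is an invertible affine function of $(\log\rho,\theta)$. So $(*)$ gives $\partial_{\ell'}Q=0$.

Let $R$ be the $R$-limit $w\to q^*$. Then $h$ and $Rh$ both equal $Q(\ell,0)+O(\rho|\log\rho|^N)$. Since $d\ell=d\theta/2\pi$ on the small circle, the $z$-form $R\alpha$ has the required property.

**Step 4: Stokes' theorem.**

Choose a point $\xi$ on the unit circle that lies on no line through two points of $P$. Cut the disk along the segments from $\xi$ to the points of $P$. The slit disk is simply connected, so we can choose a branch of $\alpha$ on it. Remove a small disk of radius $\varepsilon_q$ around each $q\in P$, and let $\xi_q$ be the point where its boundary meets the slit.

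Apply Stokes' theorem to the remaining region $D_\varepsilon$. To justify this at the unit circle, first restrict to $|z|\le1-\delta$ and then let $\delta\to0$, using Step 2. That step applies to each of the finitely many branches that meet at $\xi$. The boundary terms are of three kinds.

- The two sides of the slit from $\xi$ to $\xi_q$ give the integral of a difference of two branches. By Step 1, this is $H_q(\xi)-H_q(\xi_q)$ with $H_q\in W_{k+1}(T)$.
- The unit circle is a loop based at $\xi$. By Step 2, it gives an element of $W_{k+1}(T)$ evaluated at $\xi$.
- The circle around $q$ is a loop based at $\xi_q$. By Step 3, it gives an element of $W_{k+1}(T)$ evaluated at $\xi_q$, plus an error that tends to $0$ with $\varepsilon_q$.

Collecting terms, we get
$$\int_{D_\varepsilon}\varphi=K(\xi)+\sum_{q\in P}\big(K_q(\xi_q)+o(1)\big),\qquad K,K_q\in W_{k+1}(T),$$
where the summand indexed by $q$ involves only the radius $\varepsilon_q$.

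The left side converges as any one $\varepsilon_q$ tends to $0$. So $K_q(\xi_q)$ converges, and by (L1) its limit is $RK_q\in W_{k+1}(S')$. Thus
$$\int_{\text{fibre}}\varphi=K(\xi)+\sum_{q\in P}RK_q .$$

The same identity holds, with the same $K$ and $K_q$, when $\xi$ moves in a small arc. The holomorphic function $K$ is therefore independent of its argument $\xi$, and equals any of its $R$-limits $RK\in W_{k+1}(S')$. Hence (5) holds with
$$E=RK+\sum_{q\in P}RK_q\in W_{k+1}(S').$$
This proves Proposition 6, and with it the theorem. ∎

## References

[Ba] K. Baba, *Kontsevich graphs associated with specific multiple zeta values*, arXiv:2606.25457.

[BPP] P. Banks, E. Panzer and B. Pym, *Multiple zeta values in deformation quantization*, Invent. Math. 222 (2020), 79–159; arXiv:1812.11649. Numbering refers to the arXiv version.

[Br] F. Brown, *Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$*, Ann. Sci. Éc. Norm. Supér. 42 (2009), 371–489.

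[D] V. Drinfeld, *On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$*, Leningrad Math. J. 2 (1991), 829–860.

[DPP] C. Dupont, E. Panzer and B. Pym, *Regularized integrals and manifolds with log corners*, arXiv:2312.17720.

[IKZ] K. Ihara, M. Kaneko and D. Zagier, *Derivation and double shuffle relations for multiple zeta values*, Compos. Math. 142 (2006), 307–338.

[K] M. Kontsevich, *Deformation quantization of Poisson manifolds*, Lett. Math. Phys. 66 (2003), 157–216.

[LM] T. Q. T. Le and J. Murakami, *Kontsevich's integral for the Kauffman polynomial*, Nagoya Math. J. 142 (1996), 39–65.

[R] K. Ritland, *Deformation quantization generates all multiple zeta values*, arXiv:2409.18450.

[S] O. Schnetz, *Graphical functions and single-valued multiple polylogarithms*, Commun. Number Theory Phys. 8 (2014), 589–675.

[T] R. Tosi, *Periods of hyperplane arrangements and multiple polylogarithms*, arXiv:2602.24126.

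*Further credit.* The use of convergence to exclude logarithmic terms in Steps 2 and 3 of §4.4 follows an idea found in [Br], [S] and [BPP].
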